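\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\disk}{\mathbb{D}}
\newcommand{\emb}{\mathcal{E}}
\newcommand{\cost}{\mathcal{C}}
\newcommand{\dens}{\mathcal{D}}
\newcommand{\half}{\mathbb{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fa}{\mathsf{a}}
\newcommand{\fs}{\mathsf{s}}

\title{Confined elastic wires of large length:\\ the energy staircase and the full expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $m_L$ be the least bending energy of a closed embedded curve of length $L$ in the closed unit disk. Mugnai recently proved that $m_L=L+c_1L^{4/9}+O(L^{1/3})$ and predicted two further terms. We determine $m_L$ exactly for a set of lengths of density one. For large $L$ the excess $m_L-L$ is a staircase: it is constant on intervals of length almost $2\pi$, which are joined by asymptotically parabolic risers of width of order $L^{-1/18}$. It follows that
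\[
 m_L=L+c_1L^{4/9}+c_2L^{2/9}+c_0+\sum_{j=1}^4 b_jL^{-j/9}+O(L^{-5/9}),
\]
where $c_0\approx10.6107$ is given by elliptic integrals. This proves the predicted expansion. The remainder oscillates at order $L^{-5/9}$, so the expansion in powers of $L$ cannot be continued.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $\emb_L$ be the set of embedded closed $W^{2,2}$ curves of length $L$ in the closed unit disk $\overline\disk\subset\mathbb R^2$. We study
\[
 m_L:=\inf_{\gamma\in\emb_L}\int_0^L\kappa^2\,ds
\]
for large $L$. The best result known is due to Mugnai \cite[Thm.~1.1]{Mugnai}, who proved that
\[
 L+c_1L^{4/9}-CL^{1/3}\ \le\ m_L\ \le\ L+c_1L^{4/9}+c_2L^{2/9}+C .
\]
With $S:=\int_0^\pi\sqrt{\sin t}\,dt$ and $c_*:=\frac{32}{15}72^{1/4}$, the constants can be written as
\[
 c_1=\frac95\,S^{10/9}\Bigl(\frac{5c_*}{8\pi}\Bigr)^{4/9}\approx5.2230,
 \qquad c_2=-\frac3{35}\,S\sqrt{10c_1}\approx-1.4844 .
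\]
He conjectured that the upper bound is sharp up to $O(1)$. He also suggested that the next term is a constant $c_0$, whose existence and value he left open. Our first theorem settles both questions and takes the expansion as far as it goes.

\begin{theorem}\label{thm:expansion}
There are constants $b_1=\frac2{27}c_1^2$, $b_2$, $b_3$, $b_4$ such that, as $L\to\infty$,
\[
 m_L=L+c_1L^{4/9}+c_2L^{2/9}+c_0+\sum_{j=1}^4b_jL^{-j/9}+O(L^{-5/9}),
\]
where, with the function $V$ defined below,
\[
 c_0=2V(0)+\tfrac{18}{35}S^2\approx10.6107 .
\]
The error is optimal: the limit points of $L^{5/9}$ times the remainder form an interval of length $8\pi c_1/9$.
\end{theorem}

We deduce this from a formula for $m_L$ which is exact for most $L$. The formula involves a single family of elasticae. For $a>1$ let $\kappa$ solve
\begin{equation}\label{eq:ode}
 2\kappa''+\kappa^3+\kappa=0,\qquad \kappa(0)=1,\qquad \kappa'(0)=\sqrt{a^2-1}.
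\end{equation}
Consider the curve $\gamma$ of curvature $\kappa$ which leaves $\partial\disk$ tangentially and counterclockwise. Follow it until its distance to the origin stops decreasing, and let $w=\det(\gamma,\gamma')=\pm|\gamma|$ at that point. We shall see that $a\mapsto w$ is a bijection from $(1,\infty)$ onto $(-1,1)$, so we may call this arc $\Gamma_w$. Let $T(w)$ be its length and, for $w\neq0$, let $\Theta(w)$ be the signed polar angle it sweeps. Put
\[
 V(w):=\int_{\Gamma_w}(\kappa^2-1)\,ds,\qquad \sigma(w):=\Theta(w)-T(w),\qquad T_0:=T(0),
\]
and, for $0<r<1$,
\begin{align*}
 F_n(r)&:=2V(0)+V(-r)+(2n+1)V(r),\\
 \ell_n(r)&:=(2n+3)\pi+2T_0-2\Theta(r)-\sigma(-r)-(2n+1)\sigma(r).
\end{align*}
For large $n$ the function $F_n$ has a unique minimum point $r_n$, and we set
\[
 E_n:=F_n(r_n),\qquad L_n:=\ell_n(r_n).
\]
These sequences satisfy $L_{n+1}-L_n\to2\pi$ and $E_{n+1}-E_n\asymp n^{-5/9}$.

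\begin{theorem}\label{thm:stairs}
For all large integers $n$ and all $L\in[L_n,L_{n+1}]$ we have $E_n\le m_L-L\le E_{n+1}$ and, uniformly in $L$,
\[
 m_L-L=\min\Bigl\{E_{n+1},\ \ E_n+\frac{9(L-L_n)^2}{E_n}+o(n^{-5/9})\Bigr\}.
\]
In particular, if $A>\sqrt{8\pi}\,c_1/9$ is fixed and $n$ is large, then
\[
 m_L=L+E_{n+1}\qquad\text{whenever}\qquad L_n+A\,L_n^{-1/18}\le L\le L_{n+1}.
\]
This fails for $A<\sqrt{8\pi}\,c_1/9$.
\end{theorem}

\subsection*{Background}

The bound $m_L\ge L$ follows from Chakerian's inequality \cite{Chakerian}. The variational problem for confined curves was studied in \cite{DMR,DMN}, and its analogue for surfaces in \cite{MR}. Spirals around an S-shaped core were observed and analysed by Bou\'e et al.\ \cite{Boue}. Alben \cite{Alben} found a spiral with one sharp bend at the wall in simulations of a frictionless ring. Wojtowytsch \cite{Woj} proved $m_L\le L+C\sqrt L$ with a curve of this type.

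Our picture of the optimal wire is the one in \cite{Mugnai}: a fold at the wall, a bundle of turns which dip locally beneath it, and a connector through the interior. We also use three ideas from the lower bound of that paper. They are the nonnegative density for the excess of an arc (for closed curves see \cite{Woj}), the choice of a fold on the outer envelope, and the use of that fold as a barrier. We reprove what we need, so no proof below depends on \cite{Mugnai}.

In \cite{Mugnai} the fold and the dips are compared with two limiting model problems, and the lower bound omits the connector. Here all three are estimated in the disk itself, without error. This rests on two facts. The arcs $\Gamma_w$ form a field of extremals in the classical sense of Weierstrass. Moreover the bending energy is a convex functional of $|\gamma|^2$, which gives a nonlinear version of the calibration of the quartic dip in \cite[\S5.7]{Mugnai}. The remainders in the resulting identities control the length well enough to count the dips exactly.

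\subsection*{Plan}

Section~\ref{sec:why} explains the staircase informally, and Section~\ref{sec:notation} sets up notation. Section~\ref{sec:model} studies the arcs $\Gamma_w$. The upper bound is proved in Section~\ref{sec:upper}. The lower bound and the two theorems are proved in Section~\ref{sec:lower}. Section~\ref{sec:remarks} says what remains open, and the series computations are in Appendix~\ref{sec:app}.

\section{Why the excess is a staircase}\label{sec:why}

This section is motivation only.

For $r$ close to $1$, the arc $\Gamma_r$ is half of a dip of depth $1-r$, and $\Gamma_{-r}$ is a fold of the same depth. Two copies of $\Gamma_0$ form an S-shaped connector through the origin. Arcs of $\partial\disk$ have energy equal to their length. A wire made of a connector, a fold, a half dip leading from the fold back to the wall, and $n$ full dips therefore has excess $F_n(r)$.

The connector can be rotated, which lengthens both arms of the spiral. This leaves the excess unchanged until one of the two feet of the connector reaches the dips. The feet are antipodal, so this happens once in each half rotation, that is, once for each $2\pi$ of length. These are the plateaus, and $L_n$ is the end of the $n$th one.

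Just beyond $L_n$ the wire has two options. It can pay for one more dip, at a price of order $L^{-5/9}$. Alternatively it can gain the missing length $x$ by making all its dips slightly shallower and narrower, at a price of order $L^{-4/9}x^2$. The two prices agree when $x\asymp L^{-1/18}$.

\section{Notation}\label{sec:notation}

Curves are locally $W^{2,2}$, have unit speed, and lie in $\overline\disk\subset\mathbb C$. We write $\tau=\gamma'$ and $\tau'=i\kappa\tau$. The \emph{depth} is $h=1-|\gamma|$, and
\[
 \rho:=\tfrac12|\gamma|^2,\qquad p:=\langle\gamma,\tau\rangle,\qquad \omega:=\det(\gamma,\tau).
\]
We call $z=(p,\omega)$ the \emph{state}. With $\varphi$ a continuous polar angle, defined away from the origin,
\begin{equation}\label{eq:state}
 p^2+\omega^2=2\rho,\qquad \rho'=p,\qquad p'=1-\kappa\omega,\qquad \omega'=\kappa p,\qquad \varphi'=\omega/|\gamma|^2 .
\end{equation}
A reflection of the disk changes the signs of $\omega$ and $\kappa$. Reversing the parameter changes the signs of $p$, $\omega$ and $\kappa$.

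The \emph{cost} of a parameter set $I$ is $\cost(I):=\int_I\dens\,ds$, where, as in \cite[\S5.2]{Mugnai},
\[
 \dens:=(\kappa-\omega)^2+1-\omega^2=\kappa^2-1+2p' .
\]
The total cost of a closed curve is thus its \emph{excess} $\Lambda:=\int\kappa^2ds-L$, and the cost of $\Gamma_w$ is $V(w)$. Note that
\begin{equation}\label{eq:densbounds}
 \dens\ge h,\qquad \dens\ge1-|\omega|\ge1-|\varphi'| .
\end{equation}
Where $|\omega|>\frac12$ we have $\frac12<|\varphi'|<2$. The letters $c,C$ denote positive absolute constants, and $f\sim g$ means $f/g\to1$.

\begin{lemma}\label{lem:basic}
Let $I$ be an interval.
\begin{enumerate}
\item[(i)] If $p\le0$ and $h\le d$ on $I$, then $\int_I|p|\le d$ and $\int_I|\omega'|\le\sqrt{d\,\cost(I)}+d$.
\item[(ii)] If $|I|\ge1$ and $|\omega|\le\frac12$ somewhere on $I$, then $\cost(I)\ge\frac1{20}$.
\item[(iii)] If $\gamma\in\emb_L$ and $\Lambda<L/2-2\pi$, then $\omega$ does not have a constant sign on any set of measure $3L/4$.
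\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from $p=\rho'$, $|\omega'|\le|p|\,|\kappa-\omega|+|p|$ and the Cauchy--Schwarz inequality. For (ii), take a subinterval of length $\frac18$ containing the point. Either $|\omega|\le\frac34$ on it, and its cost is at least $\frac7{128}$, or $\frac14\le\sqrt{\cost(I)/8}+\frac18$. In (iii), a constant sign would give $|\oint\omega|\ge L/2-\Lambda>2\pi$ by \eqref{eq:densbounds}. But $|\oint\omega|$ is twice the enclosed area.
\end{proof}

\section{The model arcs}\label{sec:model}

\subsection{A field of elasticae}

Let $\kappa=\kappa(a,s)$ solve \eqref{eq:ode}, and put
\[
 b:=\sqrt{a^2-1},\qquad Q:=\tfrac12(1+\kappa^2),\qquad Y:=-b+\int_0^sQ .
\]
Then $\kappa''=-\kappa Q$ and $\kappa'^2+Q^2=a^2$. The curve $\gamma^a:=(\kappa+iY)/a$ has unit tangent $(\kappa'+iQ)/a$, curvature $\kappa$, and initial state $(0,1)$. It is therefore the curve described in the introduction. The identity $\gamma=(p-i\omega)\tau$ gives
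\begin{equation}\label{eq:relations}
 \kappa=p\kappa'+\omega Q,\qquad Y=pQ-\omega\kappa',\qquad a^2p=\kappa\kappa'+YQ .
\end{equation}
From the first of these and \eqref{eq:state} we obtain
\begin{equation}\label{eq:pQ}
 (p/Q)'=(1-Q)/Q^2 .
\end{equation}
If we write $\kappa=\sqrt{2a-1}\cos u$, the equation becomes
\begin{equation}\label{eq:phase}
 u'=\sqrt{(a+Q)/2},\qquad u(0)=-u_0,\qquad u_0:=\arccos\bigl((2a-1)^{-1/2}\bigr).
\end{equation}
So $\kappa$ rises from $1$ to its maximum and then falls. It reaches $-1$ when $u=\pi-u_0$, at a time $H\le\pi\sqrt{2/a}$.

\begin{proposition}\label{prop:field}
Let $\half:=\{(p,\omega):p\le0,\ p^2+\omega^2<1\}$.
\begin{enumerate}
\item[(i)] Along $\gamma^a$ the function $p$ has a first positive zero $T<H$. This zero is simple, and $p<0$ on $(0,T)$. Moreover $k:=\kappa(T)\in(-1,1)$, $R:=-\kappa'(T)>0$, and $w:=\omega(T)=2k/(1+k^2)$.
\item[(ii)] The map $(a,s)\mapsto z$ has nonzero Jacobian on $\{a>1,\ 0<s\le T\}$ and sends this set bijectively onto $\half$. The map $a\mapsto w$ is a decreasing analytic diffeomorphism of $(1,\infty)$ onto $(-1,1)$.
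\end{enumerate}
\end{proposition}

\begin{proof}
(i) By \eqref{eq:pQ}, $p<0$ for $s>0$ as long as $\kappa\ge1$. Suppose that $p<0$ on all of $(0,H)$. Then $|\omega(H)|\le|\gamma^a(H)|<1$, whereas \eqref{eq:relations} gives $-1=p\kappa'+\omega\ge\omega$ at $H$. Hence $T<H$, $|k|<1$ and $R>0$. The formula for $w$ comes from \eqref{eq:relations}, and $p'(T)=1-kw>0$.

(ii) We first show that
\[
 N:=\kappa'+\kappa Y=\kappa'p'+\kappa Qp
\]
is negative on $(0,T]$. We have $N(0)=0$, $N(T)<0$ and $N'=\kappa'Y$. If the claim failed, $N$ would have a nonnegative maximum at a point of $(0,T)$, where $\kappa'=0$ or $Y=0$. If $\kappa'=0$, then $\kappa>1$ and $N=\kappa Qp<0$. If $Y=0$, then $\kappa\kappa'=a^2p<0$. Since $\kappa'\ge0$ only where $\kappa\ge1$, this gives $N=\kappa'<0$. Both cases are contradictory.

Let a subscript $a$ denote $\partial_a$. The Jacobian is
\[
 J:=p_a\omega'-\omega_ap'=\kappa\rho_a-\omega_a,\qquad\text{with}\qquad J'=\kappa'\rho_a-\kappa_ap .
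\]
The vector field $X:=p\,\partial_a-\rho_a\partial_s$ satisfies
\[
 X\rho=0,\qquad Xp=\omega J,\qquad X\omega=-pJ,\qquad X\kappa=-J'.
\]
Apply $X$ to $\kappa=p\kappa'+\omega Q$ and to $\kappa'^2+Q^2=a^2$. This gives
\[
 -p'J'=p\,X(\kappa')-YJ,\qquad \kappa'X(\kappa')-\kappa QJ'=ap .
\]
Eliminating $X(\kappa')$ we find $N'J-NJ'=ap^2$, that is, $(J/N)'=-ap^2/N^2$. Since $J(0)=J'(0)=0$ and $N'(0)=-b^2$, the quotient $J/N$ tends to $0$ as $s\downarrow0$. Thus $J>0$ on $(0,T]$.

In particular $dw/da=-J(T)/p'(T)<0$. As $a\downarrow1$ we have $w\to1$, by the Taylor expansion \eqref{eq:taylor}. As $a\to\infty$ we have $T\to0$, so $|w|\to1$, and $w\to-1$ by monotonicity. Finally fix $t\in[0,1)$. The arcs which reach radius $t$ are those with $|w|\le t$, and each does so once. The value of $\omega$ at that point is continuous in $a$, and has derivative $X\omega/p=-J<0$ when $|w|<t$. It therefore decreases strictly from $t$ to $-t$. This proves bijectivity.
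\end{proof}

Since $V=\int_0^T(\kappa^2-1)\le2aT$, the bound on $H$ gives
\begin{equation}\label{eq:VT}
 T(w)<5,\qquad V(w)\,T(w)\le4\pi^2 .
\end{equation}
We shall also need the sign of $\omega$ on $\Gamma_w$. As $\omega'=\kappa p$, the function $\omega$ decreases while $\kappa>0$. If $\kappa$ changes sign, $\omega$ then increases to the negative value $w$. So $\omega$ has at most one zero on $[0,T]$, and a zero in $(0,T)$ is simple. If $w\ge0$, then $\omega>0$ on $[0,T)$.

For $z\in\half$ let $(\fa(z),\fs(z))$ be its preimage in Proposition~\ref{prop:field}. Let $K(z)$ be the curvature of $\gamma^{\fa(z)}$ at time $\fs(z)$, and $W(z)$ its cost up to that time. These functions are smooth, and $W(0,w)=V(w)$.

\begin{proposition}\label{prop:weier}
Along any curve whose state lies in $\half$,
\begin{equation}\label{eq:weier}
 \dens=\frac{d}{ds}W(z)+\bigl(\kappa-K(z)\bigr)^2,\qquad
 \frac d{ds}\bigl(\fa(z),\fs(z)\bigr)=(0,1)+O\bigl(|\kappa-K(z)|\bigr),
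\end{equation}
with a constant which is uniform on compact subsets of $\half$. The four functions and \eqref{eq:weier} extend to a full neighbourhood of $z=0$. Moreover $V'(w)=-2R$, and
\begin{equation}\label{eq:even}
 V(r)+V(-r)\ge2V(0)+cr^2\qquad(0\le r<1).
\end{equation}
\end{proposition}

\begin{proof}
On the $(a,s)$-plane consider the form $\vartheta:=(1-\kappa^2)\,dp+2\kappa'\,d\omega$. By \eqref{eq:state} and \eqref{eq:relations},
\[
 \vartheta(\partial_s)=\dens,\qquad d\vartheta(\partial_a,\partial_s)=2\kappa\,\partial_a(p\kappa'+\omega Q-\kappa)=0 .
\]
Also $\vartheta(\partial_a)=0$ on $\{s=0\}$. Hence $dW=\vartheta$. This gives $V'=-2R$ and, by \eqref{eq:relations} again,
\[
 (-\omega\partial_p+p\,\partial_\omega)W=2(K-\omega).
\]
The state of an arbitrary curve has velocity $(1,0)+\kappa(-\omega,p)$. This differs by $(\kappa-K)(-\omega,p)$ from the velocity of the model arc through the same state. The second formula in \eqref{eq:weier} follows, and so does
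\[
 \frac d{ds}W(z)=(K-\omega)^2+1-\omega^2+2(K-\omega)(\kappa-K)=\dens-(\kappa-K)^2 .
\]
These computations do not use $s\le T$, so the inverse function theorem gives the extension.

Finally $R^2=a^2-\frac14(1+k^2)^2$, where $k$ is odd in $w$ and $da/dw<0$. Thus $R(-r)>R(r)$ for $r>0$, and $R'(0)<0$. This proves \eqref{eq:even}.
\end{proof}

\subsection{Convexity in the squared radius}

Where $\omega\neq0$, \eqref{eq:state} gives $\kappa^2=(1-\rho'')^2/(2\rho-\rho'^2)$, which is a convex function of $(\rho,\rho',\rho'')$. The next identity expresses this convexity. It imposes no condition at the initial point of the competing arc, and none on the signs of its $p$ and $\omega$.

\begin{proposition}\label{prop:convex}
Let bars refer to a model arc $\gamma^a$, and let $0<t\le T$ with $\bar\omega>0$ on $[0,t]$. Put $\mu:=\bar\kappa/\bar\omega$ and $g:=\bar\kappa'/\bar\omega$. Then $\mu\ge\frac12$, and every arc $\gamma:[0,t]\to\overline\disk$ satisfies, with $\xi:=\rho-\bar\rho$,
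\begin{equation}\label{eq:convex}
 \cost([0,t])=W(\bar z(t))+\int_0^t\bigl[(\kappa-\mu\omega)^2+\mu^2\xi'^2\bigr]+2b|\xi(0)|+2\bigl[(1-\mu)\xi'+g\xi\bigr](t).
\end{equation}
If instead $t<T$ is the zero of $\bar\omega$ and $z(t)=\bar z(t)$, then \eqref{eq:convex} holds without its last term.
\end{proposition}

\begin{proof}
Where $\bar\kappa'\ge0$ we have $\mu\ge\bar\kappa\ge1$. Elsewhere $\mu=\bar Q+\bar p\bar\kappa'/\bar\omega\ge\frac12$. From \eqref{eq:state} and \eqref{eq:relations} we get $\mu'=g-\mu^2\bar p$ and $g'=-\mu^2$. Now write
\[
 \dens=(\kappa-\mu\omega)^2+2(\mu-1)\kappa\omega-\mu^2\omega^2+1
\]
and use
\begin{equation}\label{eq:differences}
 \kappa\omega-\bar\kappa\bar\omega=-\xi'',\qquad \omega^2-\bar\omega^2=2\xi-2\bar p\xi'-\xi'^2 .
\end{equation}
The result is
\[
 \dens-\bar\dens=(\kappa-\mu\omega)^2+\mu^2\xi'^2+2\bigl[(1-\mu)\xi'+g\xi\bigr]' .
\]
Integrate, noting that $\mu(0)=1$, $g(0)=b$ and $\xi(0)\le0$.

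In the last case, integrate up to $s<t$. The zero is simple, so $\mu(s)$ and $g(s)$ are $O(1/(t-s))$. Since $\omega(t)=0$ and $|\omega'|\le|\kappa|$, we have $\int_s^t|\kappa\omega|\le(t-s)\int_s^t\kappa^2$, and likewise for the model arc. Hence $\xi'(s)$ and $\xi(s)$ are $o(t-s)$, and the boundary term tends to $0$ as $s\uparrow t$.
\end{proof}

\subsection{Shallow arcs and the trade-off}

The following expansions are proved in Appendix~\ref{sec:app}.

\begin{lemma}\label{lem:series}
The functions $\Delta^{-5/4}V(1-\Delta)$, $\Delta^{-5/4}\sigma(1-\Delta)$ and $\Delta V(\Delta-1)$ are analytic in $\Delta^{1/2}$ near $0$. As $\Delta\downarrow0$,
\begin{gather*}
 2V(1-\Delta)=c_*\Delta^{5/4}\Bigl(1-\frac{9\sqrt2}{28}\Delta^{1/2}+\frac{423}{560}\Delta+O(\Delta^{3/2})\Bigr),\\
 V(\Delta-1)=\frac{S^2}\Delta+O(\Delta),\qquad T(\Delta-1)+|\sigma(\Delta-1)|=O(\Delta).
\end{gather*}
As $w\uparrow1$ we have $T\sim3b$, $R\sim2b$, $\sigma\sim\frac38V$ and $T^5\sim\frac{135}2V$.
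\end{lemma}

From now on
\[
 \eps:=(n+\tfrac12)^{-1/9}.
\]
In the next lemma $n$ may be any large real number.

\begin{lemma}\label{lem:trade}
The function $F_n$ has a unique minimum point $r_n$. The quantities $\eps^4E_n$, $\eps^{-4}(1-r_n)$ and $\eps^4(2n+1)\sigma(r_n)$ are analytic in $\eps^2$ and positive at $\eps=0$. We have $E_{n+1}-E_n\sim4E_n/(9n)\asymp\eps^5$ and
\begin{equation}\label{eq:Ln}
 L_n=\bigl(2\pi-2\sigma(r_n)\bigr)n+3\pi+2T_0+O(\eps),\qquad L_{n+1}-L_n=2\pi+O(\eps).
\end{equation}
If $1-r\asymp\eps^4$, then $-\sigma'(r)\asymp\eps$ and
\begin{equation}\label{eq:compliance0}
 \bigl[2n(\sigma(r_n)-\sigma(r))\bigr]^2\le CE_n\bigl(F_n(r)-E_n\bigr).
\end{equation}
If $r-r_n=o(\eps^4)$, then
\begin{equation}\label{eq:compliance}
 \bigl[2n(\sigma(r_n)-\sigma(r))\bigr]^2=\bigl(\tfrac5{72}+o(1)\bigr)E_n\bigl(F_n(r)-E_n\bigr),\qquad \frac{nT(r)^5}{360}\sim\frac{E_n}{24}.
\end{equation}
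\end{lemma}

\begin{proof}
Put $x=\eps^{-4}(1-r)$. As $V$ is positive and decreasing, Lemma~\ref{lem:series} shows that $F_n(r)\le C\eps^{-4}$ confines $x$ to a compact subset of $(0,\infty)$. There $\eps^4F_n$ is analytic in $(\eps^2,x)$. At $\eps=0$ it equals $S^2/x+c_*x^{5/4}$, whose second derivative is positive. The implicit function theorem gives uniqueness and analyticity. The formula for $E_{n+1}-E_n$ and \eqref{eq:Ln} follow, since $\Theta(r_n)=O(\eps)$. For $x\asymp1$ we have $F_n''\asymp\eps^{-12}$ and $-\sigma'\asymp\eps$, which gives \eqref{eq:compliance0}.

At the minimum, $V(-r_n)\sim\frac59E_n$ and $2nV(r_n)\sim\frac49E_n$. Hence, for $r-r_n=o(\eps^4)$,
\[
 F_n''(r)\sim\frac{5E_n}{4(1-r_n)^2},\qquad 2n\sigma'(r)\sim-\frac{5E_n}{24(1-r_n)},\qquad nT(r)^5\sim15E_n .
\]
This gives \eqref{eq:compliance}.
\end{proof}

\subsection{The dip}

Let $0<r<1$ and $T=T(r)$. The \emph{model dip} consists of $\Gamma_r$ on $[-T,0]$ and its mirror image on $[0,T]$, prolonged along $\partial\disk$ to $[-2T,2T]$. We denote its quantities by bars, and extend $\mu$ evenly, with $\mu=1$ for $|s|>T$. In this subsection integrals and norms in $s$ are over $[-2T,2T]$ unless indicated.

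\begin{lemma}\label{lem:dip}
Let $\gamma:[-2T,2T]\to\overline\disk$ satisfy $|\gamma(0)|\le r$, and let its cost be $2V(r)+\delta$. Then $\delta\ge0$. For every $\eta>0$ there is $C_\eta$ such that, if $1-r\le1/C_\eta$ and $\gamma$ avoids the origin,
\begin{equation}\label{eq:diplength}
 \int(1-|\varphi'|)\le-2\sigma(r)+(1+\eta)\sqrt{T^5\delta/360}+C_\eta\delta .
\end{equation}
\end{lemma}

\begin{proof}
Let $\xi=\rho-\bar\rho$. Apply \eqref{eq:convex} to $\gamma(s-T)$ and to $\gamma(T-s)$. The two terms containing $\xi'(0)$ cancel, and we obtain
\begin{equation}\label{eq:dipidentity}
 \delta=\int\bigl[(\kappa-\mu\omega)^2+\mu^2\xi'^2\bigr]+2\int_{|s|>T}|\xi|+2b\bigl(|\xi(T)|+|\xi(-T)|\bigr)+\frac{4R}r|\xi(0)| .
\end{equation}
So $\delta\ge0$.

Now let $r$ be close to $1$, so that $\mu$ is bounded and $b\asymp R\asymp T$. By \eqref{eq:differences},
\begin{equation}\label{eq:xisecond}
 \xi''=-(\kappa-\mu\omega)\omega+O(|\xi|+|\xi'|).
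\end{equation}
Thus $\|\xi''\|_2\le C\sqrt\delta+C\|\xi\|_2$. Also $|\xi(0)|+|\xi(T)|\le C\delta/T$. Comparing $\xi$ with its affine interpolant at $0$ and $T$, and absorbing the term $\|\xi\|_2$, we get
\begin{equation}\label{eq:xisup}
 \|\xi\|_\infty+T\|\xi'\|_\infty\le C\bigl(\delta/T+\sqrt{T^3\delta}\bigr).
\end{equation}
We have $|\varphi'|=\Psi(\rho,p^2)$, where $\Psi(\rho,q)=\sqrt{2\rho-q}/(2\rho)$. This function is nonnegative, and it is smooth near $(\frac12,0)$, with $\partial_\rho\Psi(\frac12,0)=-1$. Since $\int\bar p^2\le2V(r)\le CT^5$, it follows that
\begin{equation}\label{eq:crude}
 \int(1-|\varphi'|)+2\sigma(r)=\int(\bar\varphi'-|\varphi'|)\le C\int\bigl(|\xi|+|\bar p\xi'|+\xi'^2\bigr)\le C\bigl(\delta+\sqrt{T^5\delta}\bigr).
\end{equation}

Suppose that \eqref{eq:diplength} fails for a fixed $\eta$ along a sequence with $C_\eta\to\infty$. Then $T\to0$, and \eqref{eq:crude} forces $0<\delta=o(T^5)$. Put $\zeta(x):=\xi(Tx)/\sqrt{T^3\delta}$. By \eqref{eq:xisup} these functions are bounded in $C^1[-2,2]$, and by \eqref{eq:xisecond} they satisfy $\|\zeta''\|_2\le1+o(1)$. Since $|\bar p|\le CT^3$ by \eqref{eq:taylor}, linearising $\Psi$ gives
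\begin{equation}\label{eq:linearised}
 \int(1-|\varphi'|)=-2\sigma(r)+\sqrt{T^5\delta}\,\Bigl(\int\zeta\,dx+o(1)\Bigr).
\end{equation}
By \eqref{eq:dipidentity}, every weak $W^{2,2}$ limit $\zeta_\infty$ vanishes at $0$ and on $1\le|x|\le2$. Let $\phi(x):=x^2(1-|x|)^2/24$ on $[-1,1]$. Integrating by parts on each half,
\[
 \int\zeta_\infty=\int_{-1}^1\phi''\zeta_\infty''\le\|\phi''\|_2,\qquad \|\phi''\|_2^2=\int_{-1}^1\phi=\frac1{360}.
\]
Together with \eqref{eq:linearised}, this contradicts the failure of \eqref{eq:diplength}.
\end{proof}

\section{The upper bound}\label{sec:upper}

\subsection{The pieces fit}

Let $\Omega_w(t)$ be the value of $\omega$ at the point of $\Gamma_w$ of radius $t$.

\begin{lemma}\label{lem:order}
If $0<r<t<1$, then $0<\Omega_0(t)<\Omega_r(t)$ and $|\Omega_{-r}(t)|<\Omega_r(t)$.
\end{lemma}

\begin{proof}
We know that $\Omega_0>0$, and the proof of Proposition~\ref{prop:field} shows that $\Omega_w(t)$ increases strictly with $w$. It remains to show that $\Omega_{-r}+\Omega_r>0$. This holds near $t=1$. Suppose the sum vanishes at some $t\in(r,1)$, and consider the parts of $\Gamma_r$ and $\Gamma_{-r}$ inside radius $t$. The mirror image of each has the same initial and final states as the other. By \eqref{eq:weier} each costs at least as much as the other. So the mirror images satisfy $\kappa=K(z)$, and the two parts are congruent. Then $\kappa'^2+Q^2=a^2$ takes the same value on both, which contradicts $r\neq-r$.
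\end{proof}

\subsection{The competitor}

\begin{proposition}\label{prop:plateau}
Let $n\ge1$ be an integer, and let $r<1$ be close to $1$. If $\ell_n(r)-2\pi+4\Theta(r)\le L\le\ell_n(r)$, then $m_L\le L+F_n(r)$.
\end{proposition}

\begin{proof}
Write $\Theta=\Theta(r)$. Let $P(\theta)e^{i\theta}$ be the $2\pi$-periodic polar graph which is the model dip for $|\theta|\le\Theta$ and has $P=1$ for $\Theta\le|\theta|\le\pi$. For $\alpha\in[n\pi+\Theta,(n+1)\pi-\Theta]$, join the following four pieces.
\begin{enumerate}
\item The \emph{inner arm} is $P(\theta)e^{i\theta}$, with $\theta$ increasing from $0$ to $\alpha$.
\item The \emph{connector} is a rotated copy of $\Gamma_0$ from $e^{i\alpha}$ to $0$, continued to $-e^{i\alpha}$ by point reflection.
\item The \emph{outer arm} is $P(\theta)e^{i\theta}$, with $\theta$ decreasing from $\alpha+\pi$ to $\pi$, followed by $e^{i\theta}$, with $\theta$ decreasing from $\pi$ to $\Theta(-r)$.
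\item The \emph{fold} is a mirror image of $\Gamma_{-r}$, from $e^{i\Theta(-r)}$ to the point $r$.
\end{enumerate}
Positions and states match at the junctions, so this is a closed $W^{2,2}$ curve $\gamma$. It contains one half dip and $\lfloor n/2\rfloor+\lfloor(n+1)/2\rfloor=n$ full dips. Its excess is $F_n(r)$, and its length is
\begin{equation}\label{eq:length}
 2\alpha+\pi+2T_0-\sigma(-r)-(2n+1)\sigma(r).
\end{equation}
Choose $\alpha$ so that this equals $L$.

\emph{Position of the fold and the connector.} Let $G(te^{i\theta}):=t/P(\theta)$. For $t\in[r,1]$ let $\theta(t)\in[0,\Theta]$ solve $P(\theta(t))=t$. On an arc with monotone radius $t$ we have $|d\varphi/dt|=|\omega|/(t\sqrt{t^2-\omega^2})$, which increases with $|\omega|$. By Lemma~\ref{lem:order}, the point of the fold at radius $t>r$ has polar angle in $(-\theta(t),\theta(t))$. Thus $G>1$ on the fold, except at the point $r$.

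Each half of the connector leaves the wall at an angle in $[\Theta,2\pi-\Theta]$ modulo $2\pi$. By Lemma~\ref{lem:order}, on reaching radius $t\in[r,1)$ it has advanced counterclockwise by less than $\Theta-\theta(t)$. Thus $G<1$ on the connector, except at its feet. The connector is embedded because $Y$ is increasing, and the fold because its radius is monotone.

\emph{Separating the turns.} Let $f$ be smooth, equal to $0$ on $(-\infty,\pi]$ and to $1$ on $[\alpha+\pi,\infty)$, and strictly increasing in between. Define $\chi$ to be $f(\theta+\pi)$ on the inner arm, $1$ on the connector, $f(\theta)$ on the outer arm, and $0$ on the fold. For small $\lambda>0$ consider $(1-\lambda\chi)\gamma$.

On this curve each value of $G$ in $[1-\lambda,1)$ is taken exactly twice, once on each arm, and the two points have opposite polar angles. Smaller values occur only on the connector. Values $G\ge1$ occur only on the fold and on the last circular piece of the outer arm, and these meet only at their common endpoint. So the curve is embedded. It tends to $\gamma$ in $W^{2,2}$ as $\lambda\to0$. Its length can be restored to $L$ by a normal perturbation of size $O(\lambda)$, supported in a short interior piece of the connector on which $\kappa\neq0$.
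\end{proof}

\subsection{The risers}

\begin{proposition}\label{prop:riser}
Fix $B>0$. Uniformly for $0\le L-L_n\le B\sqrt\eps$,
\[
 m_L-L\le E_n+9(L-L_n)^2/E_n+o(\eps^5).
\]
\end{proposition}

\begin{proof}
Fix $\eta>0$ and put $y:=L-L_n+\eta\sqrt\eps$. By Lemma~\ref{lem:trade} there is $r=r_n+o(\eps^4)$ with $2n(\sigma(r_n)-\sigma(r))=\frac58y$. For this $r$ we have $F_n(r)-E_n\sim\frac{45}8y^2/E_n$. Write $T=T(r)$ and $\Theta=\Theta(r)$.

By approximating $\phi/\|\phi''\|_2$, choose an even $\zeta\in C_c^\infty(\{0<|x|<1\})$ with $\|\zeta''\|_2=1$ and $\int\zeta\ge(360(1+\eta))^{-1/2}$. Define $\delta$ by $n\sqrt{T^5\delta}\int\zeta=\frac38y$. Then \eqref{eq:compliance} gives
\[
 n\delta\le(1+\eta+o(1))\tfrac{27}8\,y^2/E_n ,
\]
and in particular $\delta=o(T^5)$. Replace the model dip by the unit-speed arc with
\[
 \rho=\bar\rho+\sqrt{T^3\delta}\,\zeta(s/T),\qquad \varphi'=\Psi(\rho,\rho'^2).
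\]
For large $n$ this is a symmetric polar graph of least radius $r$. By \eqref{eq:dipidentity} and \eqref{eq:xisecond} its cost is $2V(r)+(1+o(1))\delta$, and it satisfies \eqref{eq:linearised}.

Repeat the construction of Proposition~\ref{prop:plateau} with this profile and with $\alpha\in[n\pi+3\Theta,(n+1)\pi-3\Theta]$. The fold has length $O(\eps^4)$, so it only sees an unchanged part of the profile. Each half of the connector reaches radius $r$ within an angle $\Theta$ of its foot, hence before it meets the sector of the dips. So the proof of embeddedness still applies.

By \eqref{eq:length} and \eqref{eq:linearised}, the lengths obtained fill an interval of size $2\pi-O(\eps)$ with upper end $L_n+(1+o(1))y+O(\eps)$. This interval contains $L$. The excess is at most $E_n+(1+\eta+o(1))\,9y^2/E_n$. Since $\eta$ is arbitrary, the claim follows.
\end{proof}

\section{The lower bound}\label{sec:lower}

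In the first two subsections $\gamma$ is a closed curve of length $L\ge5$ which avoids the origin, regarded as a periodic map on $\mathbb R$. At a zero of $\omega$ we then have $p\neq0$. Such a point is not on $\partial\disk$, and reversing the parameter makes $p<0$ there if necessary.

\subsection{The cost of a reversal}

\begin{lemma}\label{lem:reversal}
Let $\omega(s_0)=0$ and $p(s_0)<0$, and let $s_1$ be the first zero of $p$ after $s_0$. Put $z_0=z(s_0)$, $D=h(s_0)$, $r=|\gamma(s_1)|$ and
\[
 I:=[s_0-\fs(z_0),\ s_1+T(r)].
\]
Then
\[
 \cost(I)\ge V(-r)+V(r),\qquad |I|\le C\bigl(1+\min\{\cost(I),\Lambda\}\bigr)^2 .
\]
Moreover $D\ge1/(\Lambda+2)$, and $\fs(z_0)\le CD$.
\end{lemma}

\begin{proof}
After a reflection, which does not change $z_0$, we have $\omega(s_1)=-r$. Cut $I$ at $s_0$ and $s_1$. The first piece costs at least $W(z_0)$, by the last case of Proposition~\ref{prop:convex}. The second costs at least $V(-r)-W(z_0)$, by \eqref{eq:weier}. The third costs at least $V(r)$, by \eqref{eq:convex} with the parameter reversed. Adding these gives the first claim.

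Lemma~\ref{lem:basic}(i), applied to the model arc ending at $z_0$, gives $1\le\sqrt{DW(z_0)}+D$. Hence
\begin{equation}\label{eq:D}
 1/D-2\le W(z_0)\le\min\{\cost(I),\Lambda\}.
\end{equation}
On $[s_0,s_1]$ we have $\dens\ge h\ge D$, so $s_1-s_0\le\min\{\cost(I),\Lambda\}/D$. This bounds $|I|$. Finally \eqref{eq:VT} gives $\fs(z_0)\le\min\{5,4\pi^2/W(z_0)\}\le CD$.
\end{proof}

\subsection{The connector}

\begin{lemma}\label{lem:connector}
Every zero $s_0$ of $\omega$ lies in an interval $I=[t_-,t_+]$ such that
\[
 \delta:=\cost(I)-2V(0)\ge0,\qquad |I|\le C\bigl(1+\min\{\delta,\Lambda\}\bigr)^2,
\]
and with the following property. If $\delta\le1$ and $\omega(t_-)\omega(t_+)<0$, then
\begin{equation}\label{eq:antipodal}
 \bigl||I|-2T_0\bigr|+|\gamma(t_-)+\gamma(t_+)|\le C\sqrt\delta .
\end{equation}
\end{lemma}

\begin{proof}
Let $I^0$ be the interval of Lemma~\ref{lem:reversal}, normalised as in its proof and with $s_1=0$. Let its cost be $2V(0)+\delta^0$. By \eqref{eq:even}, $\delta^0$ bounds the sum of $cr^2$ and the remainders in the three identities used there. Let $a_0$ be the parameter of $\Gamma_0$. For $-T_0\le s\le0$, let $z_*(s)$ and $\kappa_*(s)$ be the state and curvature of $\Gamma_0$ at time $T_0+s$. Extend $z_*=(p_*,\omega_*)$ by $(0,1)$ for $s<-T_0$, and then as an odd function.

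\emph{Step 1: convergence as $\delta^0\to0$.} In this limit $r\to0$. By \eqref{eq:D}, the interval $[s_0,0]$ has bounded length, and on it the state stays in a fixed compact subset of $\half$. So \eqref{eq:weier} gives $\fa(z_0)\to a_0$ and $\fs(z_0)-s_0\to T_0$. On $\Gamma_0$ the function $\omega$ vanishes only at the endpoint. Since $\omega(s_0)=0$, we conclude that $\fs(z_0)\to T_0$ and $s_0\to0$. Thus the endpoints of $I^0$ tend to $\pm T_0$.

On the two outer pieces of $I^0$, the remainder $\int\mu^2\xi'^2$ shows that $p-p_*\to0$ in $L^2$. As $p$ is bounded in $W^{1,2}$, the convergence is uniform on $I^0$. Hence $\rho$ converges uniformly too, and $|\omega|-|\omega_*|\to0$ uniformly on $I^0$.

\emph{Step 2: choice of $I$.} Fix a small absolute constant $\delta_*>0$. If $\delta^0\ge\delta_*$, or if $\omega$ does not have opposite signs at the ends of $I^0$, then $I=I^0$ has all the required properties.

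In the remaining case, Step 1 shows that after a reflection $z$ is uniformly close to $z_*$ on $I^0$. Consider the two curves $s\mapsto\gamma(\pm s)$, $s\le0$. Both have state close to $z_*$, and their final states are $(0,\pm w)$, where $|w|=r$. To each of them apply \eqref{eq:weier} on $[-T_0/2,0]$, using the extension near $z=0$. Then, with $z_1$ its state at $-T_0/2$, apply \eqref{eq:convex} on the preceding interval of length $\fs(z_1)$, using the model arc which ends at $z_1$. Let $I$ be the union of the four corresponding parameter intervals of $\gamma$. Its endpoints are close to $\pm T_0$, so it contains $s_0$. Its cost is $V(w)+V(-w)$ plus nonnegative remainders. By \eqref{eq:even} we get $\delta\ge0$ and $|w|\le C\sqrt\delta$, and each remainder is at most $\delta$.

\emph{Step 3: the estimate.} Let $\delta\le1$ and consider either curve. On $[-T_0/2,0]$, \eqref{eq:weier} gives $(\fa,\fs)=(a_0,T_0+s)+O(\sqrt\delta)$. Hence $\|\kappa-\kappa_*\|_2\le C\sqrt\delta$ there, and $t_\pm=\pm T_0+O(\sqrt\delta)$.

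On the preceding interval $\bar\omega\ge c$. Also $\omega>0$ there, by Step 1 and the bound on $\omega$ in $W^{1,2}(I)$. So \eqref{eq:differences} gives $|\omega-\bar\omega|\le C(|\xi|+|\xi'|)$. Since $\xi$ vanishes at $-T_0/2$, the remainder in \eqref{eq:convex} yields
\[
 \|\kappa-\bar\kappa\|_2\le\|\kappa-\mu\omega\|_2+\|\mu(\omega-\bar\omega)\|_2\le C\sqrt\delta .
\]
The two model arcs used have parameters $(\fa,\fs)$ which differ by $O(\sqrt\delta)$. Thus the curvatures of $\gamma(s)$ and $-\gamma(-s)$ differ by $O(\sqrt\delta)$ in $L^2$ on their common interval. At $s=0$ these curves have the same tangent, and their positions differ by $2|w|$. Integration gives \eqref{eq:antipodal}.
\end{proof}

\subsection{The exact passage count}

\begin{proposition}\label{prop:lower}
Let $n$ be a large integer, and let $\gamma\in\emb_L$ satisfy $L>L_n-1$ and $\Lambda<E_{n+1}$. Then $\Lambda\ge E_n$ and, uniformly in $\gamma$,
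\[
 L-L_n\le\tfrac13\sqrt{E_n(\Lambda-E_n)}+o(\sqrt\eps).
\]
\end{proposition}

\begin{proof}
The hypotheses are open conditions on $(L,\Lambda)$ and the conclusions are closed. After a slight contraction and translation we may therefore assume that $\gamma$ avoids the origin. We have $L\ge c\eps^{-9}$ and $\Lambda\le C\eps^{-4}$, so Lemma~\ref{lem:basic}(iii) applies.

\emph{Step 1: a fold on the outer envelope.} This step follows \cite[\S5.4]{Mugnai}. Call $s$ \emph{visible} if $\gamma(s)$ is the outermost point of the curve on its ray. Suppose that $\omega\neq0$ at every visible parameter. Near a visible $s$ the curve is then a polar graph. By injectivity, the rest of the curve has positive distance from the radial segment joining $\gamma(s)$ to $\partial\disk$. So all parameters near $s$ are visible, and they account for all nearby rays. In particular the visible set is open. It is also closed: if visible parameters converge to $s'$, apply the preceding observation to the visible parameter on the ray of $\gamma(s')$. Hence every parameter is visible and $\omega$ never vanishes, contrary to Lemma~\ref{lem:basic}(iii).

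So there is a visible $s_0$ with $\omega(s_0)=0$, and we may assume $p(s_0)<0$. Let $s_1$, $D$, $r$ and the interval $I_f$ be given by Lemma~\ref{lem:reversal}. Then $1-r\ge D\ge c\eps^4$.

\emph{Step 2: the fold is shallow and short.} We claim that
\begin{equation}\label{eq:apriori}
 1-r\asymp\eps^4,\qquad |I_f|\le C\eps .
\end{equation}
By averaging, some arc of length $30$ has cost at most $C\eps^5$. On it $|\omega|>\frac12$, by Lemma~\ref{lem:basic}(ii). Choose $r'$ so that $2V(r')$ is twice this bound on the cost. Lemma~\ref{lem:dip} then shows that $h<1-r'\le C\eps^4$ on the middle part of length $28$.

This middle part sweeps an angle greater than $4\pi$, so it contains a polar graph over $[\varphi(s_0)-\pi,\varphi(s_0)+\pi]$. By \eqref{eq:densbounds}, the angles at which the graph has depth at least $D$ have measure at most $C\eps^5/D\le C\eps$. Choose angles $\varphi_-<\varphi(s_0)<\varphi_+$, within $C\eps$ of each other, at which its depth is less than $D$. Let $\Gamma$ be the part of the graph between them.

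The parameter interval of $\Gamma$ does not contain $s_0$. Its endpoints are not in $[s_0,s_1]$, where $h\ge D$. Hence $\Gamma$ is disjoint from $\gamma([s_0,s_1])$. As $s_0$ is visible, the latter arc starts in the part of the sector $\varphi_-<\varphi<\varphi_+$ between $\Gamma$ and $\partial\disk$. It cannot cross $\Gamma$, and it cannot cross the two radial sides of this region, where $h<D$. So $1-r\le C\eps^4$, and $|\varphi-\varphi(s_0)|\le C\eps$ on $[s_0,s_1]$.

By Lemma~\ref{lem:basic}(i), $\int|p|\le C\eps^4$ and $\int|\omega'|\le C$ on $[s_0,s_1]$. An integration by parts gives $\int_{s_0}^{s_1}\omega\varphi'\le C\eps$. Since $\omega\varphi'=1-p^2/|\gamma|^2\ge1-2|p|$ there, we get $s_1-s_0\le C\eps$. The other two pieces of $I_f$ have lengths at most $CD$ and $T(r)\asymp\eps$. This proves \eqref{eq:apriori}. From now on $T=T(r)$, and we rotate the disk so that $\gamma(s_1)=r$.

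\emph{Step 3: decomposition.} By Lemma~\ref{lem:basic}(iii), $\omega$ has a zero at parameter distance at least $L/8$ from $s_0$. Let $I_c$ be the interval given for it by Lemma~\ref{lem:connector}. Since $|I_c|\le C\eps^{-8}=o(L)$, the intervals $I_f$ and $I_c$ are disjoint and are separated by two long arcs, the \emph{arms}.

Divide each arm into closed cells with lengths in $[1,2]$. A cell is \emph{bad} if $|\omega|\le\frac12$ somewhere on it. A \emph{run} is a maximal union of consecutive cells which are not bad. A \emph{passage} is a parameter $s$ such that $\gamma(s)$ lies on the real segment $(0,r)$ and the window $[s-2T,s+2T]$ lies in a run. On a run $\varphi$ is strictly monotone with $|\varphi'|<2$, so two passages in one run are at least $\pi$ apart. Thus the windows do not overlap. Let $M$ be their number.

Let $\Sigma$ be the sum of the following quantities: $\cost(I_c)-2V(0)$; the amounts by which the costs of the windows exceed $2V(r)$; and the cost of the arms outside the windows. All are nonnegative, by Lemmas~\ref{lem:dip} and~\ref{lem:connector}. Lemma~\ref{lem:reversal} gives
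\begin{equation}\label{eq:energy}
 \Lambda\ge F_M(r)+\Sigma .
\end{equation}
By Lemma~\ref{lem:basic}(ii) there are at most $20\Sigma$ bad cells, and so at most $2+20\Sigma$ runs.

Let a run $U$ contain $M_U$ passages and sweep the angle $\alpha_U=\int_U|\varphi'|$. We claim that
\begin{equation}\label{eq:angle}
 \alpha_U\le2\pi(M_U+1)+C\eps .
\end{equation}
Form a barrier from the radial segment joining $\partial\disk$ to $\gamma(s_0)$, the arc $\gamma([s_0,s_1])$, and the segment $(0,r)$. It meets the circle of radius $t\in(0,1]$ in a single point $te^{i\beta(t)}$, where $\beta$ is continuous and $|\beta|\le C\eps$. By visibility and injectivity, a run can meet the barrier only in $(0,r)$. Remove a length $2T$ from each end of $U$. On what remains, $\varphi-\beta(|\gamma|)$ covers an interval of length at least $\alpha_U-C\eps$. Every multiple of $2\pi$ in this interval yields a different passage. This proves \eqref{eq:angle}.

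To bound the length, use \eqref{eq:diplength} on the windows, \eqref{eq:densbounds} on the rest of the runs, and the Cauchy--Schwarz inequality. For each fixed $\eta>0$ and large $n$ we get
\begin{equation}\label{eq:lengthbound}
 L\le\sum_U\alpha_U+|I_c|-2M\sigma(r)+(1+\eta)\sqrt{MT^5\Sigma/360}+C_\eta\Sigma+C\eps .
\end{equation}

\emph{Step 4: the count up to a constant.} Since $F_M(r)$ increases with $M$ and $\Lambda<E_{n+1}$, \eqref{eq:energy} gives $M\le n$. Put $j:=n+1-M\in[1,n+1]$. By \eqref{eq:energy} again,
\begin{equation}\label{eq:slack}
 \bigl(F_n(r)-E_n\bigr)+\Sigma\le E_{n+1}-E_n+2(j-1)V(r)\le Cj\eps^5 .
\end{equation}
As $j\le C\eps^{-9}$, this implies $\Sigma+\Sigma^2\le Cj\eps$. Together with \eqref{eq:compliance0} it also implies
\begin{equation}\label{eq:errors}
 2M|\sigma(r)-\sigma(r_n)|+\sqrt{MT^5\Sigma}\le C\sqrt{j\eps}.
\end{equation}
Insert these bounds, \eqref{eq:angle} and $|I_c|\le C(1+\Sigma)^2$ into \eqref{eq:lengthbound} with $\eta=1$. Using \eqref{eq:Ln} we find
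\[
 L\le\bigl(2\pi-2\sigma(r_n)\bigr)M+C+Cj\eps\le L_n-\pi j+C+Cj\eps .
\]
Since $L>L_n-1$, it follows that $j\le C$. Hence $\Sigma\le C\eps^5$. Also $r-r_n=o(\eps^4)$, by \eqref{eq:slack} and $F_n''\asymp\eps^{-12}$.

\emph{Step 5: the exact count.} There are now no bad cells, so the runs are the two arms, which we label $1$ and $2$. By Lemma~\ref{lem:basic}(iii), $\omega$ has opposite signs on them. So \eqref{eq:antipodal} applies: $|I_c|=2T_0+O(\eps)$, and the ends of $\gamma(I_c)$ are antipodal up to $O(\eps)$.

Followed away from $I_f$, the two arms start within $C\eps$ of each other and turn in the same sense. Therefore $\alpha_1-\alpha_2\equiv\pi+O(\eps)$ modulo $2\pi$. The two numbers $2\pi(M_i+1)-\alpha_i$ thus differ by at least $\pi-C\eps$, and by \eqref{eq:angle} each is at least $-C\eps$. Their sum is at least $\pi-C\eps$, that is,
\[
 \alpha_1+\alpha_2\le2\pi M+3\pi+C\eps .
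\]
Now \eqref{eq:lengthbound} and \eqref{eq:Ln} give
\[
 L-L_n\le-(j-1)\bigl(2\pi-2\sigma(r_n)\bigr)+2M\bigl(\sigma(r_n)-\sigma(r)\bigr)+(1+\eta)\sqrt{MT^5\Sigma/360}+C_\eta\eps .
\]
By \eqref{eq:errors} the last three terms tend to $0$. Since $L-L_n>-1$, we must have $j=1$, that is, $M=n$.

Consequently $\Lambda-E_n\ge(F_n(r)-E_n)+\Sigma\ge0$. By \eqref{eq:compliance}, the Cauchy--Schwarz inequality and $\frac5{72}+\frac1{24}=\frac19$,
\begin{align*}
 L-L_n&\le(1+\eta+o(1))\Bigl(\sqrt{\tfrac5{72}E_n(F_n(r)-E_n)}+\sqrt{\tfrac1{24}E_n\Sigma}\Bigr)+C_\eta\eps\\
 &\le(1+\eta+o(1))\,\tfrac13\sqrt{E_n(\Lambda-E_n)}+C_\eta\eps .
\end{align*}
Here $E_n(\Lambda-E_n)\le C\eps$ and $\eta$ is arbitrary, so the proposition follows.
\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem~\ref{thm:stairs}]
Let $L\in[L_n,L_{n+1}]$ and put $\Pi:=E_n+9(L-L_n)^2/E_n$. By Proposition~\ref{prop:lower}, every $\gamma\in\emb_L$ has $\Lambda\ge E_n$ and $\Lambda\ge\min\{E_{n+1},\Pi-o(\eps^5)\}$.

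Conversely, Proposition~\ref{prop:plateau} with $n+1$ and $r_{n+1}$, together with \eqref{eq:Ln}, gives $m_L-L\le E_{n+1}$ for $L\ge L_n+C\eps$. Proposition~\ref{prop:riser} gives $m_L-L\le\Pi+o(\eps^5)$ for $L\le L_n+B\sqrt\eps$. The second bound is the smaller one when $L\le L_n+C\eps$. For a large fixed $B$, the first is the smaller one when $L\ge L_n+B\sqrt\eps$. This proves the formula.

Finally, $E_n\sim c_1L_n^{4/9}$ and $E_{n+1}-E_n\sim\frac{8\pi}9c_1L_n^{-5/9}$. So $\Pi=E_{n+1}$ at $L-L_n\sim\frac19\sqrt{8\pi}\,c_1L_n^{-1/18}$, which gives the last two assertions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:expansion}]
For real $n$ put $\nu:=(2n+1)\pi$ and $\tilde L_n:=\nu+2\pi+2T_0-(2n+1)\sigma(r_n)$, so that $\tilde L_n=L_n+O(\eps)$. By Lemma~\ref{lem:trade}, $\eps^9\tilde L_n$ is analytic in $\eps$ and positive at $0$. Inverting, we get $E_n=\Phi(\tilde L_n)$, where $L^{-4/9}\Phi(L)$ is a convergent power series in $L^{-1/9}$.

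On the plateau ending at $L_{n+1}$, Theorem~\ref{thm:stairs} gives
\[
 L^{5/9}\bigl(m_L-L-\Phi(L)\bigr)=\tfrac49c_1(L_{n+1}-L)+o(1).
\]
On the risers the left side lies between $o(1)$ and $\frac{8\pi}9c_1+o(1)$. Its limit points therefore form the interval $[0,\frac{8\pi}9c_1]$. It remains to compute the first terms of $\Phi$.

Let $\Delta_0:=(8\pi S^2/(5c_*\nu))^{4/9}$ and $1-r=\Delta_0x$. Put $A_1=\frac{9\sqrt2}{28}$ and $A_2=\frac{423}{560}$. By Lemma~\ref{lem:series},
\[
 F_n(r)=2V(0)+\frac{S^2}{\Delta_0}\Bigl[\frac1x+\frac45x^{5/4}-\frac45A_1\Delta_0^{1/2}x^{7/4}+\frac45A_2\Delta_0x^{9/4}+O(\Delta_0^{3/2})\Bigr].
\]
The sum of the first two terms in the bracket has its minimum $\frac95$ at $x=1$, with second derivative $\frac94$. The minimum of the bracket is therefore
\[
 \frac95-\frac45A_1\Delta_0^{1/2}+\Bigl(\frac45A_2-\frac29\Bigl(\frac75A_1\Bigr)^2\Bigr)\Delta_0+O(\Delta_0^{3/2}).
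\]
The coefficient of $\Delta_0$ is $\frac{423}{700}-\frac9{100}=\frac{18}{35}$. Thus
\[
 E_n=c_1\nu^{4/9}+c_2\nu^{2/9}+c_0+O(\nu^{-2/9}).
\]
Since $(2n+1)\sigma(r_n)=\frac38\cdot\frac49E_n(1+O(\eps^2))$, we have $\nu=\tilde L_n+\frac16c_1\tilde L_n^{4/9}+O(\tilde L_n^{2/9})$. Substitution gives
\[
 \Phi(L)=c_1L^{4/9}+c_2L^{2/9}+c_0+\tfrac2{27}c_1^2L^{-1/9}+O(L^{-2/9}).\qedhere
\]
\end{proof}

\section{Remarks and open problems}\label{sec:remarks}

\subsection*{The interior connector}

Mugnai \cite[\S6]{Mugnai} asks for the least excess $e_{\mathcal A}$ of an arc in $\overline\disk$ which is tangent to $\partial\disk$ at both ends, with opposite senses of rotation. He also asks whether it is attained. The answer is $e_{\mathcal A}=2V(0)\approx7.6576$, attained by the connector of Section~\ref{sec:upper}. To see this, prolong such an arc along $\partial\disk$, which adds no cost. If it passes through the origin, let $r\downarrow0$ in the first assertion of Lemma~\ref{lem:dip}. Otherwise apply the first paragraph of the proof of Lemma~\ref{lem:reversal} at a zero of $\omega$, and then \eqref{eq:even}.

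The other summand $\frac{18}{35}S^2$ of $c_0$ comes from the dips and the optimisation of their depth. The expansion of the cost of the fold has no constant term.

\subsection*{What remains open}

On the risers, which occupy a proportion $O(L^{-1/18})$ of the lengths near $L$, we determine $m_L$ only up to $o(L^{-5/9})$. We do not classify all minimisers in the closure of $\emb_L$. We also give no numerical value for the index $n$ from which Theorem~\ref{thm:stairs} holds. It would be interesting to know where the first plateau occurs.

\section{Tool and computational resource disclosure}

This paper was written by a large language model. The decimal values were obtained from truncated series and are not certified. No proof uses them.

\appendix
\section{Elementary computations}\label{sec:app}

\begin{proof}[Proof of Lemma~\ref{lem:series}]
\emph{The dip.} Let $b\to0$ and put $s=bt$. By \eqref{eq:ode}, $(\kappa-1)/b^2$ is analytic in $(t,b^2)$ and equals $t-t^2/2$ at $b=0$. By \eqref{eq:pQ} and \eqref{eq:state},
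\begin{equation}\label{eq:taylor}
 p=-b^3\Bigl(\frac{t^2}2-\frac{t^3}6+O(b^2)\Bigr),\qquad h=b^4\Bigl(\frac{t^3}6-\frac{t^4}{24}+O(b^2)\Bigr),\qquad \varphi'=1+h+O(b^6),
\end{equation}
with errors analytic in $(t,b^2)$. Hence $w\to1$. With $\Delta=1-w$, the quotients $T/b$, $R/b$, $\Delta/b^4$, $\sigma/b^5$ are analytic in $b^2$, and their values at $0$ are $3$, $2$, $\frac98$, $\frac{27}{20}$. So $b^2$ is analytic in $\Delta^{1/2}$. Since $V\to0$ and $dV/d\Delta=2R$, the quotient $V/b^5$ is analytic in $b^2$, with value $\frac{18}5$ at $0$. This proves all the claims about $w\uparrow1$ except for the coefficients of $V$.

To find these, use $y=\kappa'$ as the variable. It decreases from $b$ to $-R$, and $ds=-dy/(\kappa Q)$. With $Z=b^2-y^2$ we have $Q=\sqrt{1+Z}$ and $\kappa=\sqrt{2Q-1}$. By \eqref{eq:pQ}, the condition $p(T)=0$ reads
\[
 0=\int_{-R}^b\frac{2(Q-1)}{\kappa Q^3}\,dy=\int_{-R}^b\Bigl(Z-\frac94Z^2+\frac{15}4Z^3+O(Z^4)\Bigr)dy .
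\]
The integrals $\int_{-1}^2(1-t^2)^jdt$ for $j=1,2,3$ equal $0$, $\frac{18}5$, $-\frac{162}{35}$. Expanding about $R/b=2$ we obtain
\[
 \frac Rb=2-\frac{27}{10}b^2+\frac{10611}{1400}b^4+O(b^6),\qquad R^2-b^2=3b^2-\frac{54}5b^4+\frac{1053}{28}b^6+O(b^8).
\]
Put $v=\sqrt{1-w^2}$. From $w=2k/(1+k^2)$ we get $Q(T)=1/(1+v)$, so $R^2-b^2=1-(1+v)^{-2}$. Solving for $b^2$ gives
\[
 b^2=\frac23v+\frac35v^2+\frac{262}{525}v^3+O(v^4),\qquad R^2=\frac83v\Bigl(1-\frac9{10}v+\frac{1181}{700}v^2+O(v^3)\Bigr).
\]
Since $v^2=2\Delta-\Delta^2$,
\[
 R=\sqrt{8/3}\,(2\Delta)^{1/4}\Bigl(1-\frac{9\sqrt2}{20}\Delta^{1/2}+\frac{3807}{2800}\Delta+O(\Delta^{3/2})\Bigr).
\]
Integrating $dV/d\Delta=2R$ gives the stated expansion.

\emph{The fold.} Let $w=\Delta-1$ and $\lambda=a^{-1/2}\to0$. Then $k=w/(1+\sqrt{1-w^2})$ is analytic in $\Delta^{1/2}$. In \eqref{eq:phase} we have $\lambda^2Q=\cos^2u+\frac12\lambda^2\sin^2u$, and $u$ increases by $\pi$ on $[0,H]$. Hence $H/\lambda$ and $\lambda\int_0^HQ$ are analytic in $\lambda^2$. The value of the latter at $0$ is
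\[
 \sqrt2\int_0^\pi\frac{\cos^2u}{\sqrt{1+\cos^2u}}\,du=\frac S{\sqrt2}.
\]
On $[T,H]$ the curvature decreases from $k$ to $-1$, and $ds=-\lambda^2(1-\lambda^4Q^2)^{-1/2}d\kappa$. So $T$ and $\lambda\int_0^TQ$ are analytic in $(\lambda,k)$, with $T=O(\lambda)$ and $\lambda\int_0^TQ=S/\sqrt2+O(\lambda^2)$.

By \eqref{eq:relations} we have $Y(T)=wR$, that is,
\[
 \lambda^2\int_0^TQ=\sqrt{1-\lambda^4}+w\sqrt{1-\tfrac14\lambda^4(1+k^2)^2}=\Delta+O(\lambda^4).
\]
By the implicit function theorem $\lambda$ is analytic in $\Delta^{1/2}$, and $\Delta=S\lambda/\sqrt2+O(\lambda^3)$. Therefore $V=2\int_0^TQ-2T=S^2/\Delta+O(\Delta)$, and $\Delta V$ is analytic in $\Delta^{1/2}$. Finally $|\sigma|\le CT=O(\Delta)$.
\end{proof}

\emph{The connector.} For $w=0$ we have $k=0$ and $Y(T)=0$. By \eqref{eq:phase}, the parameter $a_0$ of $\Gamma_0$ therefore solves
\[
 \int_{-u_0}^{\pi/2}\frac{1-2q\sin^2u}{\sqrt{1-q\sin^2u}}\,du=\sqrt{a-\frac1a},\qquad q:=\frac12-\frac1{4a}.
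\]
At this value of $a$,
\[
 T_0=\frac1{\sqrt{a_0}}\int_{-u_0}^{\pi/2}\frac{du}{\sqrt{1-q\sin^2u}},\qquad V(0)=2\Bigl(\sqrt{a_0^2-1}-T_0\Bigr).
\]
Numerically, $a_0\approx3.6579$, $T_0\approx1.6041$ and $2V(0)\approx7.6576$.

\end{document}
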